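\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}{Definition}[section]
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}

\title{Lattice animals and an exponent inequality in percolation: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent{\bf Abstract.}
Hammond attached two critical exponents to bond percolation on $\Z^d$. One, $\varsigma$, concerns the growth rate of lattice animals whose surface-area-to-volume ratio slightly exceeds $1/p_c-1$. The other, $\lambda$, measures the distance from $p_c$ of the parameter $t_n\le p_c$ that is most likely to produce a cluster with $n$ edges. His main theorem states that $\varsigma\lambda\ge1$ if $\lambda<1/2$.

We give a short proof, in which the condition $\lambda<1/2$ is not needed. It rests on the fact that, if $t_n<p_c$, an $n$-edged cluster at parameter $t_n$ has mean surface-area-to-volume ratio exactly $1/t_n-1$. The growth rate is constructed from scratch, as a concave envelope, so that it can be bounded using this mean alone. Hammond's two exponent conditions for $\theta(p_c)=0$ and his scaling law then follow in a few lines each.

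\tableofcontents

\section{Introduction}

The distribution of finite clusters in bond percolation on $\Z^d$ is determined by a counting problem. Let $\sigma_{n,m}$ count the lattice animals through the origin with $n$ edges and $m$ outlying edges. The cluster of the origin has $n$ edges with probability
\begin{equation}\label{poly}
P_n(p)=\sum_m\sigma_{n,m}\,p^n(1-p)^m .
\end{equation}
One may therefore try to read off near-critical behaviour from the growth rate $f(\beta)=\lim_n\sigma_{n,\lfloor\beta n\rfloor}^{1/n}$. This programme was pursued by Hammond in the report \cite{H} and in its shorter versions \cite{H2}.

The function $g(\beta)=f(\beta)\beta^\beta/(1+\beta)^{1+\beta}$ equals one up to the point $\alpha=1/p_c-1$, and is smaller afterwards. Let $t_n$ maximise $P_n$ on $[0,p_c]$. Hammond's exponents are given by
\[
g(\alpha)-g(\alpha+\delta)=\delta^{\varsigma+o(1)},\qquad p_c-t_n=n^{-\lambda+o(1)} .
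\]
The first main theorem of \cite{H}, Theorem 3.1 there, says that if both exist and $\lambda<1/2$, then $\varsigma\lambda\ge1$. The only earlier proof that we know is the original one. It splits the sum (\ref{poly}) into three ranges of $m$ and estimates each separately, and it depends on a long construction of $f$.

Here the sum is not split. If $t_n<p_c$, then $P_n'(t_n)=0$. This equation says that the mean of $m/n$, weighted by the terms of (\ref{poly}), is exactly $\alpha_n=1/t_n-1$. Concavity of $\log f$ then gives
\begin{equation}\label{idea}
P_n(t_n)\le Cn^2g(\alpha_n)^n
\end{equation}
for $\alpha_n$ near $\alpha$. The left side is at least $n^{-3}$ infinitely often, because the mean cluster size diverges at $p_c$. Taking logarithms yields $\varsigma\lambda\ge1$, whatever the value of $\lambda$.

The paper is arranged as follows. Section \ref{s2} fixes notation and states the combinatorial results. Theorem \ref{thmf}, which constructs $f$, is proved in the Appendix. Section \ref{s3} contains the main result, Theorem \ref{main}. Its complete proof consists of Sections \ref{s21}, \ref{s22} and \ref{s32} and the Appendix. It takes no result from \cite{H}, and it uses three textbook facts about percolation, all of which are also used there.

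The remaining parts recover other results of \cite{H} by the same means. Section \ref{s23} locates the set on which $g=1$. Section \ref{s4} shows that $\theta(p_c)=0$ if $\varsigma<2$ or $\lambda>1/2$. Section \ref{s5} shows that the exponent for correlation size is $\max\{2,\varsigma\}$. We do not revisit the two-sided estimates of \cite[Theorem 4.3]{H}.

\section{Notation and combinatorial results}\label{s2}

\subsection{Definitions and standard facts}\label{s21}

Fix $d\ge2$ and put $D=2(d-1)$. Under $\PP_p$, the nearest-neighbour edges of $\Z^d$ are open independently with probability $p$. Let $|C(0)|$ be the number of edges in the open cluster of the origin, and write
\[
P_n(p)=\PP_p(|C(0)|=n),\qquad \theta(p)=\PP_p(|C(0)|=\infty).
\]
Put $p_c=\inf\{p:\theta(p)>0\}$, $r(p)=1/p-1$ and $\alpha=r(p_c)$. We quote the following facts.
\begin{itemize}
\item[(P1)] $1/(2d-1)<p_c<1$. Equivalently, $0<\alpha<D$.
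\item[(P2)] The mean cluster size $\sum_n nP_n(p)$ is unbounded on $(0,p_c)$.
\item[(P3)] For each $p<p_c$, $\PP_p(|C(0)|\ge n)$ decays exponentially in $n$.
\item[(P4)] For each $p\in(p_c,1)$, $\limsup_n n^{-1}\log P_n(p)=0$.
\end{itemize}
For (P1), recall that $1/\mu\le p_c<1$, where $\mu$ is the connective constant \cite[Section 1.4]{G}, and that $\mu<2d-1$ because a self-avoiding walk can neither backtrack nor go round a unit square. For (P2) see \cite{AN}, for (P3) see \cite[Theorem 6.75]{G}, and for (P4) see \cite{ADS} or \cite[Theorem 8.61]{G}. It is immaterial in these statements whether size is measured by edges or by vertices, since a cluster with $v$ vertices has between $v-1$ and $dv$ edges. The main theorem does not use (P4).

\begin{definition}
An animal is a finite connected subgraph of $\Z^d$, possibly a single vertex. Its outlying edges are the edges that do not belong to it but have an endpoint in it.
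\begin{itemize}
\item $\sigma_{n,m}$ is the number of animals that contain the origin and have $n$ edges and $m$ outlying edges.
\item The type of an animal with $n$ edges and $m$ outlying edges is the vector $(x,y)=(n+1,m-2)$, and its slope is $y/x$.
\item For $w\in\Z^2$, $b(w)$ is the number of animals of type $w$, up to translation. We call $w$ a type if $b(w)\ge1$.
\end{itemize}
\end{definition}
The shift by $(1,-2)$ makes types add when two animals are joined by an edge.

An animal with $n$ edges has at most $n+1$ vertices. Hence
\begin{equation}\label{root}
b(n+1,m-2)\le\sigma_{n,m}\le(n+1)\,b(n+1,m-2).
\end{equation}
Counting degrees gives $m\le2d(n+1)-2n$. Also $m\ge2d$, since an outlying edge leaves the animal in each coordinate direction. So every slope lies in $(0,D]$, and the sum (\ref{poly}) has at most $D(n+1)$ non-zero terms. A single vertex has slope $D$. A cube of $R^d$ vertices with all of its internal edges has $n=dR^{d-1}(R-1)$ and $m=2dR^{d-1}$, so its slope tends to $0$ as $R\to\infty$. Finally, $P_n(1/2)\le1$ gives $b(x,y)\le2^{x+y+1}\le2^{2dx}$.

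\begin{definition}\label{defPhi}
For $\beta\in(0,D]$, let
\[
\Phi(\beta)=\sup\Big\{\sum_ic_i\log b(w_i)\ :\ \sum_ic_iw_i=(1,\beta)\Big\},
\]
where the supremum is over finite families of types $w_i$ and real numbers $c_i\ge0$.
\end{definition}
A vertex and a large cube provide such a family, and the bound on $b$ shows that $0\le\Phi\le2d\log2$. A convex combination of families for $\beta$ and $\beta'$ is a family for the same combination of $\beta$ and $\beta'$. Thus $\Phi$ is concave on $(0,D]$, and so it is locally Lipschitz on $(0,D)$. A family with one member gives
\begin{equation}\label{one}
\log b(x,y)\le x\,\Phi(y/x)\quad\text{for every type }(x,y).
\end{equation}

\subsection{The combinatorial theorems}\label{s22}

\begin{theorem}\label{thmf}
${}$
\begin{enumerate}
\item For $\beta\in(0,D)$, the limit $f(\beta)=\lim_n\sigma_{n,\lfloor\beta n\rfloor}^{1/n}$ exists and equals $e^{\Phi(\beta)}$. In particular, $f$ is log-concave on $(0,D)$. For $\beta=0$ and for $\beta>D$, the limit is zero.
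\item For each compact interval $J\subset(0,D)$ there is a constant $L$ with the following property. If $n\ge1$, $\beta\in J$, and $\pi$ is a probability distribution on $\{m:\sigma_{n,m}>0\}$ whose mean is within $1$ of $\beta n$, then
\[
\sum_m\pi_m\log\sigma_{n,m}\le\log(Ln)+n\log f(\beta).
\]
\end{enumerate}
\end{theorem}
{\bf Remark.} For a point mass, the second part reads $\sigma_{n,\lfloor\beta n\rfloor}\le Lnf(\beta)^n$. This auxiliary bound is stated in \cite[Theorem 2.1]{H} with $L$ uniform over all of $(0,D)$. We neither prove nor need that uniformity.

\medskip
Let $h(\beta)=(1+\beta)\log(1+\beta)-\beta\log\beta$, and define $g=fe^{-h}$ on $(0,D)$. Direct substitution shows that
\begin{equation}\label{hid}
\log p+\beta\log(1-p)=-h(\beta)\quad\text{when }\beta=r(p).
\end{equation}
For this value of $p$, we have $\sigma_{n,\lfloor\beta n\rfloor}e^{-nh(\beta)}\le P_n(p)\le1$. Therefore $0<g\le1$. The following more precise statement is needed only in Section \ref{s5}.

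\begin{theorem}[Delyon \cite{De}, Hammond \cite{H}]\label{thmg}
We have $g=1$ on $(0,\alpha]$ and $g<1$ on $(\alpha,D)$.
\end{theorem}

\subsection{Proof of Theorem \ref{thmg}}\label{s23}

For $p\in(0,1)$ and $\beta>0$, put
\[
\xi(p,\beta)=-h(\beta)-\log p-\beta\log(1-p).
\]
As a function of $\beta$, this vanishes together with its first derivative at $r(p)$, and its second derivative is $1/(\beta(1+\beta))$. So $\xi\ge0$, and there are constants $c,C>0$, depending only on $d$, such that
\begin{align}
\xi(p,\beta)&\ge c\,(\beta-r(p))^2&&\text{if }\beta,r(p)\le D,\label{xilow}\\
\xi(p,\beta)&\le C(\beta-r(p))^2&&\text{if }\beta,r(p)\ge\alpha.\label{xiup}
\end{align}

\begin{lemma}\label{lemq}
For $p\in(0,1)$, the limit $q(p)=-\lim_nn^{-1}\log P_n(p)$ exists, and
\begin{equation}\label{qform}
q(p)=\inf_{\beta\in(0,D)}\big\{-\log g(\beta)+\xi(p,\beta)\big\}.
\end{equation}
Moreover, $P_n(p)\le Dp^{-1}(n+1)^2e^{-nq(p)}$ for every $n$.
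\end{lemma}
{\bf Proof.} Let $Q\ge0$ be the infimum. Then $\Phi(\beta)+\log p+\beta\log(1-p)\le-Q$ on $(0,D)$, and by concavity also at $\beta=D$. By (\ref{one}), every type satisfies $b(x,y)p^x(1-p)^y\le e^{-xQ}$. By (\ref{root}), each term of (\ref{poly}) is then at most $(n+1)p^{-1}e^{-nQ}$. Summing gives the stated bound, with $Q$ in place of $q(p)$.

In the other direction, the single term $m=\lfloor\beta n\rfloor$ shows that
\[
\liminf_nn^{-1}\log P_n(p)\ge\log g(\beta)-\xi(p,\beta)
\]
for every $\beta\in(0,D)$. $\Box$

\medskip
Now let $\beta\in(0,D)$ and $p=1/(1+\beta)$. By (\ref{xilow}), (\ref{qform}) and the continuity of $g$, we have $q(p)=0$ if and only if $g(\beta)=1$. Thus (P3) gives $g<1$ on $(\alpha,D)$, and (P4) gives $g=1$ on $(0,\alpha)$. Continuity gives $g(\alpha)=1$. $\Box$

\subsection{Notes on growth rates of animals}

Joining animals at their lexicographic extremes is a classical device; see Klarner \cite{K}, and Kunz and Souillard \cite{KS} for percolation. Madras, Soteros and Whittington \cite{MSW} constructed a growth rate with a second parameter, the density of cycles.

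The closest general result to Theorem \ref{thmf} is the two-variable Fekete lemma of Janse van Rensburg \cite{JvR}. It gives a concave limit, and a Legendre transform formula of the same kind as (\ref{qform}). It assumes that the attainable values of $m$ form an interval for every $n$. We avoid having to check this by means of the weaker Lemma \ref{fill}. That lemma is an instance of a principle due to Khovanskii \cite{Kh}: a semigroup that generates a lattice contains all the lattice points deep inside its cone.

Georgakopoulos and Panagiotis \cite{GP} study interfaces, a class of objects that includes animals, with the ratio prescribed approximately. They prove continuity and log-concavity of the growth rate. They also extend the criterion that $q(p)=0$ exactly when $g(r(p))=1$.

In \cite{H}, the error in the ratio is repaired exactly after each concatenation. This takes four parametrised families of correcting animals, and the procedure is run a second time to obtain log-concavity. With Definition \ref{defPhi}, concavity and the upper bound (\ref{one}) are immediate, and a single repair at the end of the construction is enough.

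\section{Critical exponents and the inequality}\label{s3}

\subsection{The two hypotheses}

\begin{definition}
For $n\ge1$, let $M_n$ be the maximum of $P_n$ on $[0,p_c]$, let $t_n$ be the least point at which it is attained, and let $\alpha_n=r(t_n)$.
\end{definition}
Since $P_n(0)=0$, we have $t_n>0$. Note that $\alpha_n-\alpha=(p_c-t_n)/(p_ct_n)\ge0$.

\begin{definition}
Hypothesis $(\lambda)$ holds, with exponent $\lambda\in[0,\infty)$, if
\[
p_c-t_n=n^{-\lambda+o(1)}\quad\text{as }n\to\infty.
\]
Hypothesis $(\varsigma)$ holds, with exponent $\varsigma\in[0,\infty)$, if
\[
g(\alpha)-g(\alpha+\delta)=\delta^{\varsigma+o(1)}\quad\text{as }\delta\downarrow0.
\]
\end{definition}
These are the hypotheses of \cite{H}, where each is expressed as the equality of an upper and a lower exponent.

\subsection{The main theorem and its proof}\label{s32}

\begin{theorem}\label{main}
If hypotheses $(\varsigma)$ and $(\lambda)$ hold, then $\varsigma\lambda\ge1$.
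\end{theorem}

For given $n$, and for those $m$ with $\sigma_{n,m}>0$, put
\begin{equation}\label{pi}
\pi_m=\sigma_{n,m}\,t_n^n(1-t_n)^m/M_n .
\end{equation}
This is the law of the number of outlying edges of $C(0)$ under $\PP_{t_n}$, given that $|C(0)|=n$.

\begin{lemma}\label{key}
If $t_n<p_c$, then $\pi$ has mean $n\alpha_n$. If in addition $\alpha_n\in J$, with $J$ and $L$ as in Theorem \ref{thmf}, then
\[
M_n\le LD\,n(n+1)\,g(\alpha_n)^n .
\]
\end{lemma}
{\bf Proof.} The maximum is attained at an interior point, so
\[
0=\frac{P_n'(t_n)}{M_n}=\sum_m\pi_m\Big(\frac n{t_n}-\frac m{1-t_n}\Big).
\]
This is the first claim. Take logarithms in (\ref{pi}), average with respect to $\pi$, and use (\ref{hid}):
\begin{equation}\label{ent}
\log M_n=\sum_m\pi_m\log\sigma_{n,m}+\sum_m\pi_m\log\frac1{\pi_m}-nh(\alpha_n).
\end{equation}
The first sum is at most $\log(Ln)+n\log f(\alpha_n)$, by Theorem \ref{thmf}. The second is the entropy of a distribution on at most $D(n+1)$ points, so it is at most $\log(D(n+1))$. $\Box$

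\medskip\noindent
{\bf Proof of Theorem \ref{main}.} By (P2), $\sum_nnM_n=\infty$. Hence the set
\[
N=\{n\ge1:M_n\ge n^{-3}\}
\]
is infinite. If $t_n\le p<p_c$, then $M_n\le\PP_p(|C(0)|\ge n)$ by monotonicity. So (P3) shows that $t_n\to p_c$, and $\alpha_n\to\alpha$, along $N$.

By (P1), we may take $J$ to be a neighbourhood of $\alpha$. For large $n\in N$ with $t_n<p_c$, Lemma \ref{key} gives $g(\alpha_n)^n\ge n^{-6}$. Since $g(\alpha)-g(\alpha_n)\le1-g(\alpha_n)\le-\log g(\alpha_n)$, we obtain
\begin{equation}\label{uncond}
g(\alpha)-g(\alpha_n)\le\frac{6\log n}{n}\quad\text{for all large }n\in N,
\end{equation}
the case $t_n=p_c$ being trivial. Neither hypothesis has been used so far. Together they say that the left side of (\ref{uncond}) is $n^{-\varsigma\lambda+o(1)}$ along $N$. Therefore $\varsigma\lambda\ge1$. $\Box$

\subsection{Notes on the proof}

The use of (P2) to force $\sum_nnM_n=\infty$ is taken from \cite{H}. The argument there goes on to confine $m/n$ to a window about $\alpha_n$ whose width is of order $(n^{-1}\log n)^{1/2}$. This requires a Gaussian estimate outside the window, and a separate lemma for animals with nearly maximal surface area. The window must also be narrow compared with $\alpha_n-\alpha$, which is the reason for the condition $\lambda<1/2$. Lemma \ref{key} replaces all of these steps, because it needs only the mean of $m$.

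That the mean perimeter of a cluster of given size is found by differentiating (\ref{poly}) is an old observation in the physics literature; see Stauffer's review \cite[Section 4.1]{S}. The same derivative underlies Newman's exponent inequalities \cite{N}. Identity (\ref{ent}) is the usual expression of a free energy in terms of energy and entropy. What we add is their combination at the point $t_n$ with the concavity of $\log f$, which gives (\ref{idea}).

\section{Sufficient conditions for $\theta(p_c)=0$}\label{s4}

\subsection{The cases $\varsigma<2$ and $\lambda>1/2$}

The next result contains \cite[Theorem 4.1]{H}.

\begin{theorem}\label{cont}
Each of the following conditions implies that $\theta(p_c)=0$.
\begin{enumerate}
\item Hypothesis $(\varsigma)$ holds with $\varsigma<2$.
\item $p_c-t_n=o(n^{-1/2})$, as is the case if hypothesis $(\lambda)$ holds with $\lambda>1/2$.
\end{enumerate}
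\end{theorem}
{\bf Proof.} It is enough to show that $\sum_nM_n<\infty$. Dominated convergence then gives
\[
1-\theta(p_c)=\sum_{n\ge0}P_n(p_c)=\lim_{p\uparrow p_c}\sum_{n\ge0}P_n(p)=1 .
\]
The indices outside $N$ contribute at most $\sum_nn^{-3}$. For large $n\in N$ we have $\alpha_n-\alpha\le n^{-1/2}$. In the second case this is immediate, and in the first it follows from (\ref{uncond}), since $\alpha_n\to\alpha$ along $N$.

If $t_n<p_c$, then Jensen's inequality, the formula for the mean of $\pi$, and (\ref{ent}) give
\[
\log P_n(p_c)\ge\sum_m\pi_m\log\frac{\sigma_{n,m}\,p_c^n(1-p_c)^m}{\pi_m}=\log M_n-n\,\xi(p_c,\alpha_n).
\]
By (\ref{xiup}), $M_n\le e^CP_n(p_c)$ for all large $n\in N$, the case $t_n=p_c$ again being trivial. Since $\sum_nP_n(p_c)\le1$, the proof is complete. $\Box$

\subsection{Related work}

Newman \cite{N} gave a criterion of a similar kind in terms of the mean cluster size. The quantity $\xi$ is a multiple of a relative entropy. Comparisons of percolation parameters by relative entropy have been developed by Dewan and Muirhead \cite{DM} and by Hutchcroft \cite{Hu}.

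Unconditional proofs that $\theta(p_c)=0$ were announced in 2026. See \cite{L}, which builds on a reduction of Kozma and Nitzan \cite{KN}, and the preprints \cite{O,WY}. They supersede Theorem \ref{cont} as a criterion. We make no use of them, and have included the theorem because it comes from the same identity as Theorem \ref{main}.

\section{Scaling law}\label{s5}

For $p<p_c$, the function $\xi(p,\cdot)$ decreases on $(0,\alpha]$, where $g=1$. The infimum in (\ref{qform}) may thus be restricted to $(\alpha,D)$, which gives \cite[Theorem 5.1]{H}. The next result contains \cite[Theorem 5.2]{H}.

\begin{theorem}\label{scal}
If hypothesis $(\varsigma)$ holds, then $q(p)=(p_c-p)^{\max\{2,\varsigma\}+o(1)}$ as $p\uparrow p_c$.
\end{theorem}
{\bf Proof.} Put $\delta=r(p)-\alpha$, which has the same order as $p_c-p$. Since $g(\alpha)=1$, we have $-\log g(\beta)=\delta^{\varsigma+o(1)}$, uniformly for $|\beta-r(p)|\le\delta/2$. For all other $\beta\in(0,D)$, (\ref{xilow}) gives $\xi(p,\beta)\ge c\delta^2/4$. So (\ref{qform}) yields
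\[
q(p)\ge\min\{\delta^{\varsigma+o(1)},\,c\delta^2/4\}.
\]
The choices $\beta=r(p)$ and $\beta=\alpha$ in (\ref{qform}), together with (\ref{xiup}), yield $q(p)\le\min\{\delta^{\varsigma+o(1)},C\delta^2\}$. $\Box$

\medskip\noindent
{\bf Remark.} Hammond notes that his results persist if $t_n$ is replaced by the least $t_n'$ with $P_n(t_n')=\kappa M_n$, for a fixed $\kappa\in(0,1)$. These variants also follow. For Theorem \ref{cont}, it is enough that $t_n'\le t_n$. For the exponent inequality, assume $(\varsigma)$ and suppose that $p_c-t_n'=n^{-\lambda'+o(1)}$. Along $N$ we have $P_n(t_n')\ge\kappa n^{-3}$. So $t_n'\to p_c$ by (P3), and $q(t_n')=O(n^{-1}\log n)$ by Lemma \ref{lemq}. Theorem \ref{scal} gives $\lambda'\max\{2,\varsigma\}\ge1$. In particular, $\lambda'<1/2$ implies $\varsigma\lambda'\ge1$.

\section{Appendix: Proof of Theorem \ref{thmf}}

\subsection{Joining animals}

\begin{lemma}\label{join}
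For all types $w$ and $w'$, we have $b(w+w')\ge b(w)\,b(w')$.
\end{lemma}
{\bf Proof.} Let $A$ and $A'$ be animals of these types, with $n$ and $n'$ edges, and $m$ and $m'$ outlying edges. Order $\Z^d$ lexicographically, and let $e_1=(1,0,\dots,0)$. Let $u$ be the last vertex of $A$. Translate $A'$ so that its first vertex is $u+e_1$, and add the edge $\{u,u+e_1\}$.

The animal $A$ lies in $\{z_1\le u_1\}$, and $A'$ lies in $\{z_1>u_1\}$. An edge that touches both has the form $\{z,z+e_1\}$, with $z\le u$ and $z+e_1\ge u+e_1$. So it is the added edge. The new animal therefore has $n+n'+1$ edges and $m+m'-2$ outlying edges, and its type is $w+w'$.

The two pieces can be recovered, because $u_1$ is the largest integer $k$ for which at most $n$ edges of the new animal lie entirely in $\{z_1\le k\}$. $\Box$

\begin{lemma}\label{fill}
Let $(x_j,y_j)\in\Z^2$ satisfy $x_j\to\infty$ and $y_j/x_j\to\beta\in(0,D)$. Then $(x_j,y_j)$ is a type for all large $j$.
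\end{lemma}
{\bf Proof.} Say that $(x,y)$ has size $x$ and defect $Dx-y$. These two numbers determine the vector, and both add under joining. We use three animals:
\begin{itemize}
\item a single vertex, of size $1$ and defect $0$;
\item three sides of a unit square, with $n=3$ and $m=8d-7$, and hence of size $4$ and defect $1$;
\item a fixed cube of slope less than $\beta$, whose size $X$ and defect $K$ thus satisfy $(D-\beta)X/K<1$.
\end{itemize}
For large $j$, write $Dx_j-y_j=aK+s$, with integers $a\ge0$ and $0\le s<K$. Join $a$ cubes and $s$ copies of the second animal. The result has the required defect, and its size is
\[
aX+4s\le\big((D-\beta)X/K+o(1)\big)x_j .
\]
For large $j$ this is less than $x_j$. Join single vertices until the size is $x_j$. $\Box$

\subsection{Completing the proof}

{\bf Part 1.} If $\beta=0$ or $\beta>D$, then $\sigma_{n,\lfloor\beta n\rfloor}=0$ for large $n$, because all slopes lie in $(0,D]$. Let $\beta\in(0,D)$, and put
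\[
v_n=(n+1,\lfloor\beta n\rfloor-2)=n(1,\beta)+O(1).
\]
By (\ref{root}), it suffices to show that $n^{-1}\log b(v_n)\to\Phi(\beta)$. The upper limit is at most $\Phi(\beta)$, by (\ref{one}) and the continuity of $\Phi$.

For the lower limit, fix a family with $\sum_ic_iw_i=(1,\beta)$. Let $\epsilon\in(0,1)$, and put $k_i=\lfloor(1-\epsilon)c_in\rfloor$. The integer vector
\[
v_n-\sum_ik_iw_i=\epsilon n(1,\beta)+O(1)
\]
is a type for large $n$, by Lemma \ref{fill}. Lemma \ref{join} then gives $b(v_n)\ge\prod_ib(w_i)^{k_i}$, and so
\[
\liminf_nn^{-1}\log b(v_n)\ge(1-\epsilon)\sum_ic_i\log b(w_i).
\]
Let $\epsilon\downarrow0$ and take the supremum over families.

\medskip\noindent
{\bf Part 2.} Let $\bar m$ be the mean of $\pi$. The types $(n+1,m-2)$, with coefficients $\pi_m/(n+1)$, form a family for $\beta'=(\bar m-2)/(n+1)$. By (\ref{root}) and Definition \ref{defPhi},
\[
\sum_m\pi_m\log\sigma_{n,m}\le\log(n+1)+(n+1)\Phi(\beta').
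\]
Now $|\beta'-\beta|\le(D+3)/(n+1)$, while $\Phi$ is bounded on $(0,D]$ and Lipschitz on a neighbourhood of $J$. Hence $(n+1)\Phi(\beta')\le n\Phi(\beta)+O(1)$, uniformly in $n\ge1$ and $\beta\in J$. Since $\Phi(\beta)=\log f(\beta)$, this is the required bound. $\Box$

\end{document}
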